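# On quasicomplete locally convex hypersurfaces in riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** Smith showed that the metric completion of a quasicomplete surface of constant positive extrinsic curvature in a 3-dimensional space-form is bounded by geodesics. We show that this is a consequence of local convexity alone. In every dimension, in every complete ambient manifold, and with no curvature equation, the completion of a quasicomplete locally convex hypersurface is a manifold with boundary, its interior is geodesically convex, and its boundary is immersed as a complete totally geodesic submanifold of codimension 2. We deduce that, in space-forms, such hypersurfaces are complete as soon as their Ricci curvature is non-negative, the only exceptions being euclidean cylinders over plane curves.

**1 - Introduction.** Let $X$ be a complete riemannian manifold of dimension $n+1\geqslant 3$. By a *hypersurface* $(S,e)$ we mean a smooth immersion $e:S\to X$ of a connected $n$-manifold without boundary, together with a unit normal field $\nu$. Let $A:=\nabla\nu$ be its shape operator, let $\mathrm{I}$ be its induced metric, and set $\mathrm{III}:=\mathrm{I}(A\cdot,A\cdot)$. We call $(S,e)$ *locally convex* when $A\geqslant 0$, *complete* when $\mathrm{I}$ is complete, and, following [20], *quasicomplete* when $\mathrm{I}+\mathrm{III}$ is complete. Let $\overline S$ be the metric completion of $(S,\mathrm{I})$, let $\partial S:=\overline S\setminus S$, and let $\overline e:\overline S\to X$ be the 1-Lipschitz extension of $e$. We write $X_c^m$ for the simply-connected $m$-dimensional space-form of curvature $c$.

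Theorem 1.1 of Smith's paper [20] treats quasicomplete surfaces in $X_c^3$ for which $\det A$ is a positive constant. It says that $\overline S$ is then a surface of constant curvature with geodesic boundary, and that $\overline e$ maps this boundary to geodesics. The proof rests on Labourie's compactness theorem [12], and thus on an elliptic equation, as well as on a developing map, and thus on the constancy of the intrinsic curvature. The higher-dimensional compactness theorem of [21] likewise requires an equation. Our main result removes the equation, the restriction on the dimension, and the restriction on the ambient metric.

**Theorem 1.1**

*Let $(S,e)$ be a quasicomplete locally convex hypersurface in a complete riemannian manifold $X$ of dimension $n+1\geqslant3$.*

*(1) Closed balls in $\overline S$ are compact, $\overline S$ is a topological $n$-manifold with boundary $\partial S$, and its tangent cone at every point of $\partial S$ is a euclidean half-space.*

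*(2) Every point of $\partial S$ has a neighbourhood in $\partial S$ which $\overline e$ maps isometrically onto a smooth totally geodesic submanifold of $X$ of codimension 2. Each component of $\partial S$ is thus a complete riemannian manifold, immersed totally geodesically by $\overline e$.*

*(3) A minimising geodesic of $\overline S$ either lies in $\partial S$ or meets $\partial S$ at most at its end-points.*

*(4) If $\mathrm{I}$ has constant curvature $\kappa$, then $\overline S$ is locally isometric to a closed half-space of $X_\kappa^n$.*

**Remark 1.1.** Theorem 1.1 of [20] is the case of (2) and (4) where $X=X_c^3$ and $\det A$ is a positive constant.

**Remark 1.2.** Every complete connected $(n-1)$-manifold $N$ occurs as a boundary: take the product of $N$ with a logarithmic spiral in $N\times\mathbb{R}^2$. The hypothesis $A\geqslant0$ cannot be relaxed to $A\geqslant-\epsilon$. Indeed, take a locally convex plane curve of finite length with infinite total curvature at both ends, and rotate it about a distant axis. The resulting surface in $\mathbb{R}^3$ is quasicomplete and satisfies $A\geqslant-\epsilon$, but is bounded by circles.

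The basic tools of comparison geometry therefore remain available without completeness.

**Corollary 1.2**

*With $(S,e)$ as in Theorem 1.1, the distance between two points of $S$ is always realised by a geodesic of $S$. If $\mathrm{I}$ has sectional curvature at least $\kappa$, then $\overline S$ is an Alexandrov space of curvature at least $\kappa$. If $\mathrm{I}$ has Ricci curvature at least $(n-1)\kappa>0$, then $\overline S$ is compact, of diameter at most $\pi/\sqrt{\kappa}$.*

Murphy and Wilhelm [16] proved that, on a closed manifold of dimension at least 4, and for finite $q\geqslant2$, a $C^q$-open and dense set of metrics admits no immersed totally geodesic submanifold of dimension at least 2 and positive codimension. Part (2) of Theorem 1.1 thus immediately gives the following.

**Corollary 1.3**

*If $X$ contains no complete immersed totally geodesic submanifold of codimension 2, then every quasicomplete locally convex hypersurface in $X$ is complete. This holds for generic metrics on any closed manifold of dimension at least 4.*

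Intrinsic curvature gives a second obstruction to incompleteness.

**Theorem 1.4**

*Let $(S,e)$ be a quasicomplete locally convex hypersurface of non-negative Ricci curvature in a Cartan–Hadamard manifold $X$. If $(S,e)$ is not complete, then $\mathrm{I}$ is flat and $X$ contains a totally geodesic copy of $\mathbb{R}^{n-1}$.*

**Theorem 1.5**

*Let $(S,e)$ be a quasicomplete locally convex hypersurface in $X_c^{n+1}$. When $c<0$, suppose that its Ricci curvature is non-negative. Then either $(S,e)$ is complete, or $c=0$ and $(S,e)$ is, up to covering, the product of a plane curve with $\mathbb{R}^{n-1}$.*

**Remark 1.3.** Write the metric of $\mathbb{H}^3$ as $dr^2+\sinh^2(r)d\theta^2+\cosh^2(r)dz^2$. Consider the $z$-invariant surface whose profile meets the circles of constant $r$ at a constant angle $\alpha\in\,]0,\pi/2[$. Its principal curvatures are $\cos(\alpha)\coth(r)$ and $\cos(\alpha)\tanh(r)$. It is therefore quasicomplete and incomplete, with intrinsic curvature $-\sin^2(\alpha)$. The curvature bound in Theorems 1.4 and 1.5 is thus sharp when $n=2$.

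**Corollary 1.6**

*Let $(S,e)$ be a quasicomplete locally convex hypersurface, with Ricci curvature bounded below by a positive constant, in a Cartan–Hadamard manifold or a round sphere. Then $S$ is compact and $e$ is an embedding. If, in addition, $X=X_c^{n+1}$ and, for some $1\leqslant r\leqslant n$, the $r$-th elementary symmetric function of $A$ is constant, then $(S,e)$ is a geodesic sphere.*

The case $n=r=2$ is the quasicomplete Liebmann theorem, Theorem 1.3 of [20]. Other results on complete or closed hypersurfaces transfer in the same way. For example, by Theorem 1.5, the theorem of Bonini, Ma and Qing [4] on the proper embeddedness of non-negatively curved hypersurfaces in $\mathbb{H}^{n+1}$ holds under quasicompleteness. For recent work on the convexity of closed hypersurfaces, see [8].

**2 - Acknowledgements.** Several ideas used below are due to others. The strategy of studying $\partial S$ through limits of Gauss lifts is that of Smith [20], and the tubes which arise as such limits go back to Labourie [12]. That convex hypersurfaces are Alexandrov spaces is due to Buyalo and to Alexander, Kapovitch and Petrunin [3]. The charts of Lemma 4.1 are Minty's parametrisation [14] of monotone graphs. Lemma 4.4 adapts a classical argument for the homogeneous Monge–Ampère equation (see [9]). The proof of Theorem 1.4 is that of Cheeger and Gromoll [7], supplemented by Hopf's boundary point argument.

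**3 - Parallel hypersurfaces.** From now on, $(S,e)$ is as in Theorem 1.1. We write $d$ for the distances of $\overline S$ and of $X$, and $\hat d$ for the distance of $\hat g:=\mathrm{I}+\mathrm{III}$. By quasicompleteness, $\hat d$-bounded subsets of $S$ are relatively compact in $S$.

We use the following facts from comparison geometry. A set satisfies *$\kappa$-comparison* if, for any four of its points, the three comparison angles in $X_\kappa^2$ at the first point sum to at most $2\pi$.

**(A)** (Local Toponogov theorem; see Section 4.1 of [13].) There is a universal $c_0\in\,]0,1]$ such that, in a possibly incomplete riemannian manifold of sectional curvature at least $\kappa$, where $\kappa\leqslant0$, if $\overline B_r(p)$ is compact, then $B_{c_0r}(p)$ satisfies $\kappa$-comparison.

**(B)** Let $Y$ be a locally compact length space of Hausdorff dimension $n$, each point of which has a neighbourhood satisfying $\kappa$-comparison for some $\kappa$. Then $Y$ is locally isometric to an $n$-dimensional Alexandrov space (Proposition 1.1 of [13]). In particular, its tangent cones $T_xY$ are $n$-dimensional and non-negatively curved, and minimising geodesics leaving a point in the same direction initially coincide. By Perelman's theorem [17], [11], some neighbourhood of $x$ is homeomorphic to $T_xY$, with $x$ corresponding to the apex.

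**(C)** (Chapter 10 of [5].) A non-negatively curved Alexandrov space containing a line splits isometrically along that line. In a complete length space of dimension at least 2 which locally satisfies 1-comparison, distances are at most $\pi$ and triangles have perimeter at most $2\pi$.

Define $e_t(p):=\mathrm{Exp}(t\nu(p))$, and let $g_t$ be the pull-back through $e_t$ of the metric of $X$.

**Lemma 3.1**

*For every compact $K\subseteq X$, there exist $T,C>0$ such that, for $0<t<T$, over $e^{-1}(K)$, $e_t$ is an immersion, $g_t$ has sectional curvature at least $-C$, and*
$$g_t\geqslant(1-Ct^2)(\mathrm{I}+t^2\mathrm{III}).\tag{0.1}$$

**Proof:** In a parallel orthonormal frame along the normal geodesic, $De_t$ is the Jacobi matrix $J=U+VA$, where
$$U=\mathrm{Id}+O(t^2),\quad U'=O(t),\quad V=t\,\mathrm{Id}+O(t^3),\quad V'=\mathrm{Id}+O(t^2).$$
The constants here depend on $K$, but not on $A$. Set $Q:=(\mathrm{Id}+tA)^{-1}$. Since $A\geqslant0$, both $Q$ and $tAQ$ lie between $0$ and $\mathrm{Id}$. Hence
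$$JQ=\mathrm{Id}+O(t^2),\qquad J'Q=AQ+O(t).$$
The first relation shows that $e_t$ is an immersion and that $g_t(v,v)=(1+O(t^2))|v+tAv|^2$, which gives (0.1). The shape operator of $e_t$ is $(J'Q)(JQ)^{-1}=AQ+O(t)$. For small $t$, its eigenvalues therefore lie in $[-C't,2/t]$, for some $C'$. The product of two numbers in this interval is at least $-2C'$, and the curvature bound follows from Gauss' equation. $\square$

**Lemma 3.2**

*$\overline S$ is a length space of Hausdorff dimension $n$. Each of its closed balls is compact and satisfies $\kappa$-comparison for some $\kappa$.*

**Proof:** The completion of a length space is a length space. Fix $o\in S$ and $R>0$. Set $R':=10R/c_0$ and $\Omega:=S\cap B_{3R'}(o)$. Since $e(\Omega)$ is relatively compact, Lemma 3.1 applies over $\Omega$. Let $d_t$ be the distance of $(\Omega,g_t)$.

By (0.1), for small $t>0$, the closed $d_t$-ball of radius $R'$ about $o$ lies in $\overline B_{2R'}(o)$, and so is closed in $S$. By (0.1) again, it is $\hat d$-bounded. It is therefore compact.

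For $p,q\in S\cap B_R(o)$, we have $d_t(p,q)\to d(p,q)$ as $t\to0$. Indeed, the lower bound follows from (0.1), and the upper bound from the convergence of $g_t$ to $\mathrm{I}$ along any fixed almost minimising path.

We now apply (A) and the Bishop–Gromov inequality to the $d_t$-ball of radius $2R$ about $o$, and let $t$ tend to zero. We find that $S\cap B_R(o)$ satisfies $(-C)$-comparison and that, for $\epsilon<1$, its $\epsilon$-separated subsets have at most $C''\epsilon^{-n}$ elements. Both properties pass to its closure $\overline B_R(o)$. This ball is thus compact and of dimension at most $n$, and equality holds because it contains an open subset of $S$. $\square$

**4 - Limits of Gauss lifts.** Let $\pi:UX\to X$ be the unit tangent bundle, with the Sasaki metric. The *Gauss lift* $\hat e:=\nu:S\to UX$ induces the metric $\hat g$. In this section, we construct a totally geodesic disk through any given point of $\partial S$. Since there is no elliptic equation, limits of Gauss lifts need not be smooth, and we describe them by convex functions.

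Choose $u\in UX$ and $\eta\in\,]0,1]$. Let $(y,\sigma)\in\mathbb{R}^n\times\mathbb{R}$ be normal coordinates about $\pi(u)$ in which $u=-\partial_\sigma$, and set
$$s:=\sigma+\eta|y|^2.\tag{0.2}$$
A unit vector near $u$ is determined by its base point $(y,s)$ and by the slope $\xi\in\mathbb{R}^n$ of its orthogonal complement $\{ds=\xi\cdot dy\}$. This gives coordinates $(y,s,\xi)$ of $UX$ centred on $u$. Let $W_\rho$ be the set where $|y|,|s|,|\xi|<\rho$.

**Lemma 4.1**

*For every compact $K\subseteq UX$ and every $\eta$, there exist $\rho,r,\Lambda>0$ with the following property. Let $B\subseteq\mathbb{R}^n$ be the closed ball of radius $\rho$ about $0$. If $u\in K$ and $\hat e(q)\in W_{\rho/4}$, then there exist a $\Lambda$-bilipschitz smooth embedding $\chi:B\to(S,\hat d)$, whose image contains the $\hat d$-ball of radius $r$ about $q$, and a smooth function $\Psi:B\to\mathbb{R}$, with $0<D^2\Psi\leqslant\mathrm{Id}$, such that $\hat e(\chi(w))$ has coordinates*
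$$y=D\Psi(w),\qquad\xi=w-y,\qquad s=w\cdot y-\tfrac12|y|^2-\Psi(w).\tag{0.3}$$

**Proof:** Near any point of $\Omega:=\hat e^{-1}(W_{4\rho})$, the hypersurface is a graph $\sigma=h_0(y)$ of bounded slope. Its second fundamental form is a positive multiple of the sum of $D^2h_0$ and of a term which is linear in the Christoffel symbols of $X$, with coefficients polynomial in $Dh_0$. These symbols vanish at the origin. Thus, if $\rho\leqslant1/4$ is small enough in terms of $K$ and $\eta$, local convexity gives $D^2h_0\geqslant-2\eta\,\mathrm{Id}$. By (0.2), the hypersurface is then locally a graph $s=h(y)$, with $D^2h\geqslant0$ and $\xi=Dh$.

Define $w:=y+\xi:\Omega\to\mathbb{R}^n$. Since $dw=(\mathrm{Id}+D^2h)dy$, this map is a local diffeomorphism, and
$$|dy|,\ |d\xi|,\ |ds|\leqslant|dw|.\tag{0.4}$$
In particular, $\Lambda^{-2}|dw|^2\leqslant\hat g\leqslant\Lambda^2|dw|^2$ for some $\Lambda=\Lambda(K,\eta)$.

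Consider a segment of length less than $2\rho$ leaving $w(q)$. By (0.4), any partial lift of it starting at $q$ remains in $\hat e^{-1}(W_{3\rho})$ and has finite $\hat g$-length. By quasicompleteness, the whole segment lifts. These lifts define a smooth section of $w$ over $B_{2\rho}(w(q))$. Since $|w(q)|<\rho/2$, we may restrict it to $B$, and we call the restriction $\chi$.

The map $\chi$ is $\Lambda$-Lipschitz. Its inverse is the composition of $\hat e$ with a uniformly Lipschitz function on $W_{4\rho}$, and is thus $\Lambda$-Lipschitz once $\Lambda$ is increased. A path from $q$ which leaves $\chi(B)$ has $\hat g$-length at least $r:=\rho/(2\Lambda)$.

Finally, define $\Psi$ by the last relation of (0.3). Since $ds=\xi\cdot dy$, we have $d\Psi=y\cdot dw$. Hence $y=D\Psi$ and $D^2\Psi=(\mathrm{Id}+D^2h)^{-1}$. $\square$

Fix $x\in\partial S$ and a sequence $(p_m)$ in $S$ converging to $x$. For each $R$, $\hat e$ sends the $\hat d$-balls of radius $R$ about the points $p_m$ into a single compact subset of $UX$. By Lemma 4.1, for some $r=r(R)$, every $\hat d$-ball of radius $r$ centred in one of them is covered by a bounded number of $\epsilon$-balls. Since $\hat d$ is a length metric, the same follows, by induction on the radius, for the balls of radius $R$ themselves.

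By Gromov's compactness theorem, we may thus suppose that $(S,\hat d,p_m)$ converges in the pointed Gromov–Hausdorff sense to a proper space $(\Sigma,\hat d,p_\infty)$. We realise this convergence inside a common proper metric space. The Gauss lift and the inclusion of $S$ into $\overline S$ are 1-Lipschitz, and their targets are proper, the latter by Lemma 3.2. We may therefore also suppose that they converge to 1-Lipschitz maps
$$L:\Sigma\to UX,\qquad P:\Sigma\to\overline S.$$
Set $f:=\pi\circ L=\overline e\circ P$, and note that $P(p_\infty)=x$.

Given $q\in\Sigma$ and $\eta$, choose $q_m\to q$ and apply Lemma 4.1 at $q_m$ with $u:=L(q)$. The resulting $\chi_m$ and $\Psi_m$ subconverge, uniformly and in the $C^1$ sense respectively, to a $\Lambda$-bilipschitz embedding $\chi:B\to\Sigma$ and a convex function $\Psi$. We call $(\chi,\Psi)$ an *$\eta$-chart* at $q$. Its image contains the open ball of radius $r$ about $q$, the map $L\circ\chi$ is given by (0.3), $D\Psi$ is 1-Lipschitz, and
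$$\chi(0)=q,\qquad\Psi(0)=0,\qquad D\Psi(0)=0.$$
The constants $\rho$, $r$ and $\Lambda$ are uniform as long as $\eta$ is fixed and $L(q)$ remains in a compact set. In particular, $\Sigma$ is a topological $n$-manifold and, by invariance of domain, $\chi$ is open over the interior of $B$.

**Lemma 4.2**

*$P(\Sigma)\subseteq\partial S$. Thus, if $q_m\to q\in\Sigma$, then $d(q_m,\partial S)\to0$.*

**Proof:** The sequence $(q_m)$ converges to $P(q)$ in $\overline S$. If this point lay in $S$, then $(q_m)$ would be $\hat d$-bounded. Since $\hat d(p_m,q_m)$ is bounded, $(p_m)$ would then be relatively compact in $S$, which is impossible because $x\notin S$. $\square$

**Lemma 4.3**

*If $q'$ lies in the image of an $\eta$-chart at $q$, then*
$$\big\langle L(q),\mathrm{Exp}_{f(q)}^{-1}f(q')\big\rangle\leqslant\eta\,d(f(q),f(q'))^2.\tag{0.5}$$

**Proof:** Write $q'=\chi(w)$ and $y=D\Psi(w)$. Since $D\Psi$ is 1-Lipschitz, $y\in B$ and $\Psi(y)\leqslant|y|^2/2$. By convexity, $\Psi(y)\geqslant\Psi(w)+y\cdot(y-w)$. By (0.3), these two inequalities give $s\geqslant0$. The left-hand side of (0.5) is $-\sigma=\eta|y|^2-s$, and $|y|\leqslant d(f(q),f(q'))$. $\square$

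By a *fibre* we mean a connected component of a level set of $f$. In a chart at $q$, the level set of $f\circ\chi$ through $0$ is, by (0.3), the compact convex set
$$F:=\{D\Psi=0\}=\{\Psi=0\}.$$

**Lemma 4.4**

*The origin lies in the convex hull of $F\cap\partial B$.*

**Proof:** If not, there is an affine function $\ell$ which is positive at $0$ and negative over $F\cap\partial B$. For small $\epsilon>0$, $\Psi-\epsilon\ell$ is negative at $0$ and positive over $\partial B$. There is then $\beta>0$ such that the same holds for $\Psi_m(w)-\epsilon\ell(w)-a\cdot w$, for all $|a|\leqslant\beta$ and all large $m$. Each of these functions has an interior minimum. The image of the interior of $B$ under the embedding $D\Psi_m$ therefore contains $\overline B_\beta(\epsilon D\ell)$.

It follows that $\chi_m(B)$ contains a compact disk which the coordinate $y$ maps diffeomorphically onto this fixed ball. Let $q'_m$ be the point lying over its centre. Every path from $q'_m$ which leaves the disk has $\mathrm{I}$-length bounded below independently of $m$. Hence $d(q'_m,\partial S)$ is bounded away from zero. Since $(q'_m)$ subconverges to a point of $\Sigma$, this contradicts Lemma 4.2. $\square$

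**Lemma 4.5**

*Every fibre is unbounded in $\Sigma$.*

**Proof:** Let $q_m\to q$ and fix $R>0$. By Lemma 4.2, there are paths in $S$ from $q_m$, with $\mathrm{I}$-lengths tending to zero, which leave every compact subset of $S$. By quasicompleteness, they are $\hat d$-unbounded. Stop each one when it first reaches $\hat d$-distance $R$ from $q_m$. These arcs subconverge in the Hausdorff sense to a compact connected subset of $\Sigma$ which contains $q$ and a point at distance $R$ from $q$. Since their $\mathrm{I}$-lengths tend to zero, $f$ is constant over this set. $\square$

**Lemma 4.6**

*Every fibre is a 1-manifold, which $L$ maps as a covering onto a great circle of the unit sphere $U_zX$, where $z$ is its image under $f$.*

**Proof:** Let $\Gamma$ be a fibre, and take a 1-chart at $q\in\Gamma$. Then $\chi(F)$ is a neighbourhood of $q$ in $\Gamma$. By (0.3), for $w\in F$,
$$L(\chi(w))=\frac{(w,-1)}{\sqrt{1+|w|^2}}\in U_zX.$$
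This is central projection, so $L$ maps $\chi(F)$ homeomorphically onto a compact convex subset of an open hemisphere. The dimension of this convex set is locally constant in $q$, and therefore constant over $\Gamma$.

Furnish $\Gamma$ with the length metric $d_\Gamma$ pulled back from $U_zX$. Since $U_zX$ is compact, the constants of the charts are uniform along $\Gamma$, so that $\hat d$ is bounded by a multiple of $d_\Gamma$. The two metrics define the same topology, and $\Gamma$ is closed in $\Sigma$, so $d_\Gamma$ is complete. Moreover, $(\Gamma,d_\Gamma)$ is locally isometric to convex subsets of the unit sphere.

If its dimension were at least 2, then it would be bounded by (C), contrary to Lemma 4.5. Thus $F$ has dimension at most 1, and is a diameter of $B$ by Lemma 4.4. It follows that $\Gamma$ is a complete 1-manifold without boundary along which $L$ parametrises a geodesic of $U_zX$. $\square$

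The limiting normals thus come in opposite pairs, so that (0.5) becomes a two-sided estimate.

**Lemma 4.7**

*There is an open topological $(n-1)$-disk $E\subseteq\Sigma$ containing $p_\infty$ which $f$ maps homeomorphically onto a smooth totally geodesic submanifold $M$ of $X$. For all $q\in E$, $L(q)$ is normal to $M$.*

**Proof:** Consider any chart. The level sets of $D\Psi$ are convex, and $\Psi$ is affine along each of them, with slope the value of $D\Psi$. By (0.3), $s$ is constant along them, so they are also the level sets of $f\circ\chi$. By Lemma 4.6, they meet the interior of $B$ in full open chords. Since $D\Psi$ is constant along any limit of such chords, the direction of the chord through $w$ depends continuously on $w$. The fibres thus form a continuous foliation of $\Sigma$.

In a chart at $p_\infty$, take a small closed $(n-1)$-dimensional disk centred on $0$, orthogonal to the chord through $0$, and transverse to all the chords that it meets. Let $E_0$ be its image in $\Sigma$. Then $f$ is injective over $E_0$, and is thus a homeomorphism onto $M_0:=f(E_0)$.

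Orient the chords continuously along $E_0$. For $q\in E_0$, let $\Theta_\tau(q)$ be the point reached by following the fibre from $q$ until $L$ has turned through the angle $\tau$. Inside a chart, the point reached after a given small angle depends continuously on the starting point, because the chords and $L$ are continuous and the angle is strictly monotone along each chord. Covering a compact arc of fibre by finitely many charts, we see that $\Theta_\tau:E_0\to\Sigma$ is continuous. By Lemma 4.6, $L(q)$ and $L(\Theta_{\pi/2}(q))$ are orthonormal, and
$$f\circ\Theta_\tau=f,\qquad L\circ\Theta_\tau=\cos(\tau)L+\sin(\tau)L\circ\Theta_{\pi/2}.$$
For $z=f(q)\in M_0$, let $\Pi_z\subseteq T_zX$ be the plane spanned by these two vectors. It depends continuously on $z$.

Fix $\eta$. By compactness, whenever $q,q'\in E_0$ are sufficiently close, Lemma 4.3 applies to each of the four pairs $(\Theta_\tau(q),\Theta_\tau(q'))$, where $\tau\in\{0,\pi/2,\pi,3\pi/2\}$. Since $\eta$ is arbitrary, we obtain, uniformly for $z,z'\in M_0$,
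$$\big|\mathrm{Proj}_{\Pi_z}\mathrm{Exp}_z^{-1}(z')\big|=o\big(d(z,z')^2\big).\tag{0.6}$$

Choose coordinates $(a,b)\in\mathbb{R}^{n-1}\times\mathbb{R}^2$ about $z_0:=f(p_\infty)$ in which $\Pi_{z_0}^\perp$ is the first factor. For $z=(a,b)\in M_0$ near $z_0$, the submanifold $\mathrm{Exp}_z(\Pi_z^\perp)$ is, near $z_0$, the graph of a smooth function $h_z$ of small slope, which depends continuously on $z$ in the $C^\infty$ sense. By (0.6), for $z'=(a',b')\in M_0$,
$$|b'-h_z(a')|=o\big(d(z,z')^2\big).$$
In particular, $|b'-b|\leqslant|a'-a|$ near $z_0$. By invariance of domain, $M_0$ is thus, near $z_0$, the graph of a Lipschitz function $h$ over an open subset of $\mathbb{R}^{n-1}$, and
$$h(a')=h_z(a')+o(|a'-a|^2).$$
The function $h$ therefore has at every point a second order expansion, with continuous coefficients and uniform remainder. By the converse to Taylor's theorem (Section 2 of [1]), $h$ is of class $C^2$ and has the same 2-jet at $a$ as $h_z$.

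Hence, near $z_0$, $M_0$ is a $C^2$ submanifold with normal planes $\Pi_z$ and vanishing second fundamental form. This last condition expresses $D^2h$ as a smooth function of $(a,h,Dh)$, so that $h$ is smooth. We take for $M$ a small open ball about $z_0$ in $M_0$, and for $E$ its preimage in $E_0$. $\square$

We take $M$ to be so small that it is a convex subset of $X$. It remains to show that no length is lost in passing from $\overline S$ to $X$.

**Lemma 4.8**

*The map $j:=P\circ(f|_E)^{-1}:M\to\partial S$ preserves distances, sends the centre of $M$ to $x$, and satisfies $\overline e\circ j=\mathrm{Id}$.*

**Proof:** The last two assertions hold by construction. Since $\overline e$ is 1-Lipschitz, we need only show that $j$ is 1-Lipschitz. Since $j$ is continuous and $M$ is convex, it is enough to show that, for every $z\in M$,
$$\limsup_{z'\to z}\frac{d(j(z),j(z'))}{d(z,z')}\leqslant1.\tag{0.7}$$

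Let $q,q'\in E$ lie over $z,z'$, and take an $\eta$-chart at $q$. For $z'$ near $z$, we may write $q'=\chi(v)$, where $v\to0$ as $z'\to z$. Let $(y,s,\xi)$ be the coordinates of $L(q')$. Since $M$ is totally geodesic and normal to $L(q)$, it lies in $\{\sigma=0\}$ near $z$, and $|y|=d(z,z')$. In the coordinates $(y,s)$, the geodesic of $M$ from $z$ to $z'$ is $\tau\mapsto(\tau y,\eta\tau^2|y|^2)$. Its final velocity is orthogonal to $L(q')$, so that $\xi\cdot y=2\eta|y|^2$. Since $v=y+\xi$,
$$v\cdot y=(1+2\eta)|y|^2.\tag{0.8}$$

Consider now the paths $\tau\mapsto\chi_m(\tau v)$ in $S$, where $\tau\in[0,1]$. Their end-points converge in $\overline S$ to $j(z)$ and $j(z')$. Let $\lambda_m$ be the euclidean lengths of their $y$-components. Since $0<D^2\Psi_m\leqslant\mathrm{Id}$,
$$\lambda_m^2\leqslant\int_0^1|D^2\Psi_m(\tau v)v|^2d\tau\leqslant\int_0^1v\cdot D^2\Psi_m(\tau v)v\,d\tau=v\cdot\big(D\Psi_m(v)-D\Psi_m(0)\big).$$
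The right-hand side converges to $v\cdot y$.

By (0.4), all three coordinates are bounded along these paths by $|v|+o(1)$ as $m\to\infty$. Since $ds=\xi\cdot dy$, and since the metric of $X$ is euclidean at the origin, their $\mathrm{I}$-lengths are at most $(1+O(|v|)+o(1))\lambda_m$. Thus, by (0.8),
$$d(j(z),j(z'))\leqslant(1+O(|v|))\sqrt{1+2\eta}\;d(z,z').$$
We obtain (0.7) by letting first $z'$ tend to $z$, and then $\eta$ tend to zero. $\square$

**5 - Convexity and completeness.** It remains to combine the disks of Lemma 4.8 with the Alexandrov structure given by Lemma 3.2.

**Lemma 5.1**

*For $x\in\partial S$, the cone $T_x\overline S$ is a euclidean half-space, bounded by the tangent cone of $j(M)$.*

**Proof:** By Lemma 3.2 and (B), $T_x\overline S$ is an $n$-dimensional non-negatively curved cone. By Lemma 4.8, the tangent cone of $j(M)$ is an isometric copy of $\mathbb{R}^{n-1}$ through its apex. By repeated splitting, $T_x\overline S$ is the product of this copy with a 1-dimensional cone, that is, with a line or a half-line.

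Suppose that it is a line. By (B), $x$ then has arbitrarily small open neighbourhoods $\Omega$ homeomorphic to $\mathbb{R}^n$. For small $\Omega$, the component of $j(M)\cap\Omega$ through $x$ is a topological hypersurface which is closed in $\Omega$. By the Jordan–Brouwer theorem, it separates $\Omega$ into two open sets, each having $x$ in its closure. Since $S$ is dense, for every $\epsilon>0$, there are points of $S\cap B_\epsilon(x)$ on both sides. By definition of $d$, two such points are joined by a path in $S$ of length less than $2\epsilon$. For small $\epsilon$, this path lies in $\Omega$, and so meets $j(M)$. This is impossible, since $j(M)\subseteq\partial S$. $\square$

**Proof of Theorem 1.1:** By Lemma 5.1 and (B), every $x\in\partial S$ has a neighbourhood homeomorphic to a half-space, with $x$ on its boundary. Together with Lemma 3.2, this proves (1).

In particular, $\partial S$ is a topological $(n-1)$-manifold. By invariance of domain, $j(M)$ is a neighbourhood of $x$ in $\partial S$, and, by Lemma 4.8, $\overline e$ maps it isometrically onto $M$. The transition maps between these neighbourhoods are isometries, and are therefore smooth. Since $\partial S$ is closed in $\overline S$, its components are complete. This proves (2).

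Let $\gamma$ be a minimising geodesic with an interior point $x$ in $\partial S$. Its two directions at $x$ form a line through the apex of the half-space $T_x\overline S$, and are therefore tangent to $j(M)$. By (B), $\gamma$ coincides near $x$ with a geodesic of $j(M)$. The set of interior times at which $\gamma$ lies in $\partial S$ is thus open as well as closed. This proves (3).

Suppose finally that $\mathrm{I}$ has constant curvature $\kappa$. Let $\Omega$ be a neighbourhood of $x\in\partial S$ homeomorphic to a half-space. Since $\Omega\cap S$ is simply-connected, there is a local isometry $\phi:\Omega\cap S\to X_\kappa^n$. By (1) and (3), for small $\epsilon$, any two points of $S\cap B_\epsilon(x)$ are joined by a minimising geodesic in $\Omega\cap S$. Its image under $\phi$ is a short geodesic, and is thus also minimising. Hence $\phi$ extends to a distance-preserving map of the compact ball $\overline B_\epsilon(x)$.

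By (2), for small $\epsilon$, this map sends $\partial S\cap B_\epsilon(x)$ onto an equatorial disk of $B_\epsilon(\phi(x))$. The image of $S\cap B_\epsilon(x)$ is open and closed in the complement of this disk. By Lemma 5.1, it is exactly one of the two half-balls. This proves (4). $\square$

**Proof of Corollary 1.2:** Since $\overline S$ is a proper length space, any two points of $S$ are joined by a minimising geodesic of $\overline S$, and this lies in $S$ by (3). The second assertion follows from Petrunin's theorem [18] that the completion of a geodesic space which locally has curvature at least $\kappa$ is an Alexandrov space of curvature at least $\kappa$. The third follows upon applying Myers' second variation argument to these geodesics. $\square$

**Proof of Theorem 1.4:** We first note that, for every $a\in\overline S$,
$$\Delta\,d(a,\cdot)\leqslant\frac{n-1}{d(a,\cdot)}\tag{0.9}$$
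in the sense of distributions over $S\setminus\{a\}$. Indeed, for $a\in S$, Calabi's proof by upper barriers uses only the existence of minimising geodesics from $a$, which Corollary 1.2 provides. The general case follows by taking limits.

Suppose that $\partial S$ is non-empty. Choose $p\in S$, let $x\in\partial S$ be a nearest point, set $R:=d(p,x)$, and let $N$ be the component of $\partial S$ containing $x$. Geodesics of $N$ map to geodesics of $X$, which are globally minimising, and $\overline e$ is 1-Lipschitz. Hence the inclusion of $N$ in $\overline S$ and the map $\overline e|_N$ both preserve distances. In particular, for every unit vector $v\in T_xN$, the geodesic $\gamma$ of $N$ with initial velocity $v$ is a line of $\overline S$. Define
$$b_{\pm v}:=\lim_{t\to\infty}\big(d(\gamma(\pm t),\cdot)-t\big),\qquad\psi:=b_v+b_{-v}.$$
Then $\psi\geqslant0$ and, by (0.9), $b_{\pm v}$ are superharmonic over $S$.

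We claim that $\psi=0$. Let $\zeta$ be a unit-speed minimising geodesic from $x$ to $p$. By Lemma 5.1, its angles $\alpha_\pm$ with $\pm v$ sum to $\pi$. The limits defining $b_{\pm v}$ are decreasing, so that, for fixed small $t>0$, the first variation inequality gives
$$\psi(\zeta(\tau))\leqslant\sum_\pm\big(d(\gamma(\pm t),\zeta(\tau))-t\big)\leqslant-\tau(\cos\alpha_++\cos\alpha_-)+o(\tau)=o(\tau).\tag{0.10}$$

If $\psi$ is not identically zero, then it is positive over $S$, by the strong minimum principle. Set $r:=d(p,\cdot)$ and $\varphi:=r^{1-n}-R^{1-n}$. The annulus $\{R/2\leqslant r\leqslant R\}$ is compact in $\overline S$. Its subset $\{R/2<r<R\}$ lies in $S$, and $\varphi$ is subharmonic there by (0.9). For small $\epsilon>0$, we have $\psi\geqslant\epsilon\varphi$ where $r=R/2$ and where $r=R$, and therefore over the whole annulus. It follows that, for small $\tau$,
$$\psi(\zeta(\tau))\geqslant\epsilon(n-1)R^{-n}\tau.$$
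This contradicts (0.10), and proves the claim.

The function $b_v=-b_{-v}$ is thus harmonic, and hence smooth, over $S$. It is 1-Lipschitz, and it decreases at unit speed along the rays asymptotic to $\gamma$, so that $|\nabla b_v|=1$. By Bochner's formula, $\nabla b_v$ is parallel.

Let $v_1,\dots,v_{n-1}$ be an orthonormal basis of $T_xN$. If $\sum c_i\nabla b_{v_i}$ vanishes, then $\sum c_ib_{v_i}$ is constant over $\overline S$. However, the restriction of $b_{v_i}$ to $N$ is a Busemann function of $N$, whose gradient at $x$ is $-v_i$. All the $c_i$ therefore vanish. The $n$-manifold $S$ thus carries $n-1$ independent parallel vector fields, and is flat. By (4) of Theorem 1.1, $N$ is also flat, so that $\overline e(N)$ is a totally geodesic copy of $\mathbb{R}^{n-1}$. $\square$

**Proof of Theorem 1.5:** Suppose that $\partial S$ is non-empty, and rescale so that $c\in\{1,0,-1\}$.

Let $c=1$. By Gauss' equation and Corollary 1.2, $\overline S$ has curvature at least 1. By (2) of Theorem 1.1, there are points $x,x'\in\partial S$ with antipodal images, so that $d(x,x')\geqslant\pi$. Choose $p\in S$. By (C), $d(x,p)+d(p,x')\leqslant\pi$. Thus $p$ lies on a minimising geodesic $\gamma$ of length $\pi$ from $x$ to $x'$, whose interior lies in $S$ by (3). Its image has length $\pi$ and joins antipodal points, so it is a great semicircle. Hence $\langle A\gamma',\gamma'\rangle=0$ and, since $A\geqslant0$, $A\gamma'=0$. The curve $\gamma$ therefore leaves every compact subset of $S$ with finite $\hat g$-length, contradicting quasicompleteness.

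Let $c=0$. By Gauss' equation and Theorem 1.4, $S$ is flat, so that $A$ has rank at most 1. The parallel hypersurface $e_1=e+\nu$ has normal $\nu$ and shape operator $A(\mathrm{Id}+A)^{-1}$, and its metric is bounded below by $\hat g$. It is thus complete and flat. By the Hartman–Nirenberg theorem [10], it is, up to covering, the product of a plane curve with $\mathbb{R}^{n-1}$. The same then holds for $e=e_1-\nu$.

Let $c=-1$. By Theorem 1.4, $n=2$ and $S$ is flat, so that its principal curvatures satisfy $\kappa_1\kappa_2=1$. The metric of the parallel surface $e_1$ is again bounded below by $\hat g$. Its principal curvatures are $(\kappa_i+\tanh1)/(1+\kappa_i\tanh1)$, and their product is again 1. It is thus complete and flat. By the theorem of Volkov–Vladimirova [22] and Sasaki [19], it covers a horosphere or a tube about a geodesic, and so has constant principal curvatures. The $\kappa_i$ are then constant, so that $\mathrm{I}$ is equivalent to $\hat g$ and is complete. This is a contradiction. $\square$

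**Proof of Corollary 1.6:** By Theorems 1.4 and 1.5, $S$ is complete, and it is compact by Myers' theorem. A compact locally convex hypersurface of a Cartan–Hadamard manifold is embedded as the boundary of a convex body [2]. In a round sphere, it is embedded, and either is a great sphere or lies in an open hemisphere [6]. Finally, by the theorem of Montiel and Ros [15], a compact embedded hypersurface of euclidean space, of hyperbolic space, or of an open hemisphere is a geodesic sphere whenever some elementary symmetric function of its principal curvatures is constant. $\square$

**6 - Bibliography.**

[1] Abraham R., Robbin J., *Transversal mappings and flows*, Benjamin, (1967)

[2] Alexander S., Locally convex hypersurfaces of negatively curved spaces, *Proc. Amer. Math. Soc.*, **64**, (1977), 321–325

[3] Alexander S., Kapovitch V., Petrunin A., An optimal lower curvature bound for convex hypersurfaces in Riemannian manifolds, arXiv:1303.5884

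[4] Bonini V., Ma S., Qing J., On nonnegatively curved hypersurfaces in hyperbolic space, arXiv:1603.03862

[5] Burago D., Burago Y., Ivanov S., *A course in metric geometry*, Graduate Studies in Mathematics, **33**, AMS, (2001)

[6] do Carmo M. P., Warner F. W., Rigidity and convexity of hypersurfaces in spheres, *J. Differential Geom.*, **4**, (1970), 133–144

[7] Cheeger J., Gromoll D., The splitting theorem for manifolds of nonnegative Ricci curvature, *J. Differential Geom.*, **6**, (1971), 119–128

[8] Ghomi M., Convexity of hypersurfaces in Riemannian manifolds, arXiv:2612.11645

[9] Gutiérrez C. E., *The Monge–Ampère equation*, Birkhäuser, (2001)

[10] Hartman P., Nirenberg L., On spherical image maps whose Jacobians do not change sign, *Amer. J. Math.*, **81**, (1959), 901–920

[11] Kapovitch V., Perelman's stability theorem, *Surveys in Differential Geometry*, **11**, (2007), 103–136

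[12] Labourie F., Problèmes de Monge–Ampère, courbes holomorphes et laminations, *Geom. Funct. Anal.*, **7**, (1997), 496–534

[13] Lebedeva N., Nepechiy A., Alexandrov regions, arXiv:2609.36973

[14] Minty G. J., Monotone (nonlinear) operators in Hilbert space, *Duke Math. J.*, **29**, (1962), 341–346

[15] Montiel S., Ros A., Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures, in *Differential geometry*, Pitman Monogr. Surveys Pure Appl. Math., **52**, (1991), 279–296

[16] Murphy T., Wilhelm F., Random manifolds have no totally geodesic submanifolds, arXiv:1703.09240

[17] Perelman G., Elements of Morse theory on Aleksandrov spaces, *St. Petersburg Math. J.*, **5**, (1994), 205–213

[18] Petrunin A., A globalization for non-complete but geodesic spaces, arXiv:1208.3155

[19] Sasaki S., On complete flat surfaces in hyperbolic 3-space, *Kodai Math. Sem. Rep.*, **25**, (1973), 449–457

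[20] Smith G., On quasicomplete $k$-surfaces in 3-dimensional space-forms, arXiv:2211.14868

[21] Smith G., Special Lagrangian curvature, arXiv:math/0506230

[22] Volkov Yu. A., Vladimirova S. M., Isometric immersions of the Euclidean plane in Lobachevskii space, *Math. Notes*, **10**, (1971), 619–622
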